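\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}[1]{\textit{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{Empirical Domination and Pareto Efficiency:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chambers and Echenique showed that finite demand data can be rationalized by concave utilities that make a given allocation Pareto efficient exactly when the allocation is not empirically dominated. We give a short, self-contained proof of their theorem. A common price is found as the point of a polyhedron nearest to the origin, and each agent's utility is then given by a formula. The proof needs neither Afriat's theorem nor a decomposition of dual variables into cycles.
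\end{abstract}

\section{Introduction}

Suppose that a planner has recorded finitely many purchases by each of several consumers, and must decide whether a proposed allocation could be efficient. One objection is decisive: the same resources might be divided so that everyone receives a mixture of bundles revealed preferred to the proposal, with a strict revelation for someone. The main theorem of \citet{CE} says that there is no other objection. When no such division exists, the proposal is efficient for some increasing and concave utilities that explain all the purchases.

The original proof sets up a linear system whose unknowns are a common price and the utility levels and multipliers of all agents. If the system is feasible, a lemma on partial Afriat inequalities and Afriat's theorem supply the utilities. If it is not, Motzkin's theorem supplies dual weights. These are decomposed into cycles by the Poincar\'e--Veblen--Alexander theorem, and a dominating allocation is extracted from the cycles in each of two cases.

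Our proof finds the price first, working only in commodity space. We form a polyhedron out of the net trades that the data show to be desirable, and take its point nearest to the origin. After that the agents can be treated one at a time. Each agent's observations are ranked above, level with, or below the proposed bundle, and a one-line formula turns the ranking into a concave utility. The proposal maximizes the sum of these utilities, so it is efficient.

\paragraph{Related Literature.}
The closest work is \citet{CE}, which contains the only earlier proof of the theorem that we know.\footnote{We follow the numbering of the arXiv version, in which the result is Theorem~3.} The plan of finding the price first is theirs. In a footnote they suggest separating the revealed Scitovsky set and appending the resulting price to each dataset, and they report that they could not verify the consistency of the enlarged datasets without returning to the theorem of the alternative. We carry out the plan by separating a different set.

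The ingredients come from two literatures. In revealed preference theory, \citet{Varian} describes by linear inequalities the prices at which one consumer could demand an unobserved bundle. These are our conditions~\eqref{eq:support}, and Chambers and Echenique use them in their Theorem~1, on individual welfare. Our Lemma~\ref{lem:utility} is in substance Varian's description combined with the theorem of \citet{Afriat}, although we prove it from scratch. Writing utility as a minimum of affine functions is Afriat's idea. Obtaining the coefficients from a ranking of the observations is also familiar: see \citet{Quah} and the recursion in \citet{DLQ}. We replace the recursion by a closed form. Other short proofs of Afriat's theorem are in \citet{FST} and \citet{PR}.

In the theory of random assignment, \citet{McLennan} uses polyhedral separation to show that an ordinally efficient assignment maximizes the sum of some compatible utilities, and \citet{Carroll} extends the result to other incompletely known preferences. Our Lemma~\ref{lem:price} is in the same spirit. It is an instance of Motzkin's theorem, and we prove it by the standard nearest-point argument.

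\section{The model}

The model is that of \citet{CE}.

\paragraph{Basic definitions and notational conventions.}
Vector inequalities are coordinatewise: $x\geq y$ is weak in every coordinate, $x\gg y$ is strict in every coordinate, and $x>y$ stands for $x\geq y$ with $x\neq y$. Let $\one=(1,\dots,1)$ and $[K]=\{1,\dots,K\}$. A function $u:\R^m_+\to\R$ is \df{increasing} if $x\geq y$ implies $u(x)\geq u(y)$ and $x\gg y$ implies $u(x)>u(y)$. It is \df{explicitly quasiconcave} if
\[
u(\alpha x+(1-\alpha)y)\geq\min\{u(x),u(y)\}
\]
for all $x,y$ and $\alpha\in(0,1)$, with strict inequality whenever $u(x)\neq u(y)$.

\paragraph{Definitions from welfare economics.}
There are $m$ goods and a finite, nonempty set $N$ of agents. An \df{allocation} $\bar x$ assigns a bundle $\bar x_i\in\R^m_+$ to each $i\in N$. It is \df{Pareto efficient} for utilities $(u_i)$ if no allocation $\bar y$ with $\sum_i\bar y_i=\sum_i\bar x_i$ has $u_i(\bar y_i)\geq u_i(\bar x_i)$ for every $i$ and $u_i(\bar y_i)>u_i(\bar x_i)$ for some $i$.

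\paragraph{Data and rationalizability.}
Agent $i$'s \df{dataset} $D_i$ consists of $K_i\geq0$ pairs $(p_i^k,x_i^k)\in\R^m_+\times\R^m_+$. An increasing utility $u$ \df{rationalizes} $D_i$ if $u(y)\leq u(x_i^k)$ whenever $p_i^k\cdot y\leq p_i^k\cdot x_i^k$. If there is such a utility, $D_i$ is \df{rationalizable}. In that case every $p_i^k>0$, because an increasing function has no maximum.

Direct revealed preference is defined as follows.
\begin{itemize}
\item $x\succeq_i^R y$ if $x=y$, or if $x\geq x_i^k$ and $p_i^k\cdot x_i^k\geq p_i^k\cdot y$ for some $k$.
\item $x\succ_i^R y$ if $x\gg x'\succeq_i^R y$ for some $x'$, or if $x\geq x_i^k$ and $p_i^k\cdot x_i^k>p_i^k\cdot y$ for some $k$.
\end{itemize}
We write $x\succeq_i^I y$ if a finite chain of such comparisons leads from $x$ to $y$, and $x\succ_i^I y$ if the chain can be chosen to include a strict one.

\section{Results}

A bundle $y$ \df{bests} $x$ for agent $i$ if it is a convex combination of bundles $z\succeq_i^I x$. It \df{strictly bests} $x$ if the combination can be chosen to put positive weight on some $z\succ_i^I x$. An allocation $\bar y$ \df{empirically dominates} $\bar x$ if $\sum_i\bar y_i\leq\sum_i\bar x_i$, every $\bar y_i$ bests $\bar x_i$ for agent $i$, and at least one does so strictly.

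\begin{theorem}[\citealp{CE}]\label{thm:main}
Suppose that each $D_i$ is rationalizable. For any allocation $\bar x$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\bar x$ is Pareto efficient for some increasing, explicitly quasiconcave utilities that rationalize the data.
\item[(ii)] $\bar x$ is Pareto efficient for some increasing, concave utilities that rationalize the data.
\item[(iii)] No other allocation empirically dominates $\bar x$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proofs}. It never assumes continuity and it produces continuous utilities, so the theorem holds whether or not continuity is required.

The link between (iii) and (ii) is a price. Say that a vector $q>0$ \df{supports} $\bar x_i$ for agent $i$ if, for all $k\in[K_i]$,
\begin{equation}\label{eq:support}
\begin{aligned}
x_i^k\succeq_i^I\bar x_i&\implies q\cdot(x_i^k-\bar x_i)\geq0,\\
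x_i^k\succ_i^I\bar x_i&\implies q\cdot(x_i^k-\bar x_i)>0.
\end{aligned}
\end{equation}
We show that an undominated allocation has a common supporting price, and that any supporting price is a supergradient at $\bar x_i$ of a concave rationalizing utility.

\section{Remarks}

The obstacle to a direct separation argument is the strict inequality in~\eqref{eq:support}. The revealed Scitovsky set consists of the sums $\sum_i y_i$ in which each $y_i$ bests $\bar x_i$. A price that merely separates this set from $\{y:y\ll\sum_i\bar x_i\}$ can be the wrong one.

\begin{example}
Take one agent, the observation $p^1=(2,1)$, $x^1=(2,0)$, and the bundle $\bar x=(1,1)$. Then $x^1\succ^R\bar x$. Every $z\succeq^I\bar x$ satisfies $z\geq x^1$ or $z\geq\bar x$, so the price $(1,1)$ separates the two sets. But $x^1$ and $\bar x$ cost the same at this price, and no rationalizing utility would lead the agent to choose $\bar x$.
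\end{example}

The remedy is to give the strictly preferred trades a total weight of at least one, and to leave the weights otherwise free. The resulting set of aggregate trades lies at a positive distance from the origin, so it can be separated strictly. In the example its nearest point is $q=(1,0)$, which satisfies~\eqref{eq:support}.

Duality therefore still enters the proof, but only in $\R^m$, where the dual weights are already the mixing weights in the definition of besting. This is why no cycles have to be extracted.

\section{Proofs}\label{sec:proofs}

We first record that every utility $u$ that rationalizes $D_i$ satisfies
\begin{equation}\label{eq:respect}
x\succeq_i^I y\implies u(x)\geq u(y),\qquad x\succ_i^I y\implies u(x)>u(y).
\end{equation}
Indeed, if $p_i^k\cdot y<p_i^k\cdot x_i^k$, then some $y'\gg y$ is affordable at observation $k$, so $u(y)<u(y')\leq u(x_i^k)$. The rest follows link by link from the definitions.

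\subsection{A common price}

\begin{lemma}\label{lem:price}
If no allocation empirically dominates $\bar x$, then some $q>0$ supports $\bar x_i$ for every agent $i$.
\end{lemma}

\begin{proof}
Consider the finitely many pairs $(i,z)$ with $z\in\{x_i^1,\dots,x_i^{K_i},\bar x_i+\one\}$ and $z\succeq_i^I\bar x_i$. Call $z-\bar x_i$ the \df{trade} of the pair, and call the pair \df{strict} if $z\succ_i^I\bar x_i$. Let $P$ be the convex hull of the trades of strict pairs. It is nonempty, as $\one\in P$.\footnote{Like Chambers and Echenique, we count every strict comparison as a weak one, so that $\bar x_i+\one\succ_i^I\bar x_i$. Nothing depends on this convention. If every link of a chain must literally satisfy the formula for $\succeq_i^R$, use the bundles $x_i^k+\one$ in place of $\bar x_i+\one$. Then $P$ is empty only when \eqref{eq:support} is vacuous for all agents, and in that case any $q>0$ will do.} Let $C$ be the convex cone generated by all the trades and the $m$ unit vectors.

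Suppose that $0\in P+C$. Then there are weights $\theta_{iz}\geq0$, positive on some strict pair, with $\sum_{(i,z)}\theta_{iz}(z-\bar x_i)\leq0$. Rescale them so that $\sum_{(i,z)}\theta_{iz}=1$, and put
\[
\bar y_i=\Bigl(1-\sum_z\theta_{iz}\Bigr)\bar x_i+\sum_z\theta_{iz}\,z .
\]
Since $\bar x_i\succeq_i^I\bar x_i$, the allocation $\bar y$ empirically dominates $\bar x$, a contradiction.

Thus $P+C$ misses the origin. It is convex, and it is closed because $P$ is compact and $C$ is a finitely generated cone.\footnote{We recall why such a cone is closed. A nonnegative combination of linearly dependent generators can be shortened by subtracting a multiple of a dependence relation. So the cone is a finite union of cones with linearly independent generators, each of which is closed.} Let $q\neq0$ be its point of least norm. Moving from $q$ toward any $w\in P+C$ cannot reduce the norm, so $q\cdot w\geq q\cdot q>0$. This applies to every $w\in P$. Taking $w=q+c$ also gives $q\cdot c\geq0$ for every $c\in C$. Hence $q>0$, and \eqref{eq:support} holds for all $i$.
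\end{proof}

\subsection{A utility for each agent}

The next lemma concerns one agent, whose index we omit.

\begin{lemma}\label{lem:utility}
If $D$ is rationalizable and $q>0$ supports the bundle $\bar x$, then $D$ is rationalized by a continuous, increasing and concave $u$ such that
\[
u(x)-u(\bar x)\leq q\cdot(x-\bar x)\quad\text{for all }x\in\R^m_+.
\]
\end{lemma}

\begin{proof}
Let $v$ rationalize $D$. After a strictly increasing transformation we may assume that $0<v<1$. Set $(p^0,x^0)=(q,\bar x)$. For $k,l\in\{0,\dots,K\}$, let $a_{kl}=p^k\cdot(x^l-x^k)$ and
\[
r_k=\begin{cases}
v(x^k)&\text{if }x^k\succ^I\bar x,\\
0&\text{if }x^k\succeq^I\bar x\text{ but not }x^k\succ^I\bar x,\\
v(x^k)-1&\text{otherwise.}
\end{cases}
\]
So $r_k\geq0$ means that $x^k\succeq^I\bar x$, and $r_k>0$ means that $x^k\succ^I\bar x$. By~\eqref{eq:respect}, $r_0=0$. We claim that
\begin{equation}\label{eq:rank}
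a_{kl}\leq0\implies r_k\geq r_l,\qquad a_{kl}<0\implies r_k>r_l.
\end{equation}
For $k=0$ this is the contrapositive of~\eqref{eq:support}, the case $l=0$ being trivial. Let $k\geq1$ and $a_{kl}\leq0$. Then $x^k\succeq^R x^l$, so $\operatorname{sign}r_k\geq\operatorname{sign}r_l$ by transitivity, and only equal signs need attention. If the common sign is nonzero, then $r_k-r_l=v(x^k)-v(x^l)$ and \eqref{eq:respect} applies. If it is zero, then $a_{kl}<0$ cannot occur, since it would give $x^k\succ^R x^l\succeq^I\bar x$. This proves~\eqref{eq:rank}.

Now fix $\varepsilon>0$ smaller than every positive $a_{kl}$, and for $t>0$ define
\[
u(x)=\min_{0\leq k\leq K}\;e^{-tr_k}\bigl[\,p^k\cdot(x-x^k)-\varepsilon\,\bigr].
\]
Every $p^k>0$, so $u$ is continuous, increasing and concave. At $x=x^l$, the $k$th term is at least the $l$th exactly when
\[
a_{kl}\geq\varepsilon\bigl(1-e^{t(r_k-r_l)}\bigr).
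\]
If $a_{kl}>0$, this holds by the choice of $\varepsilon$. By~\eqref{eq:rank}, the right side is nonpositive if $a_{kl}=0$, and it tends to $-\infty$ as $t$ grows if $a_{kl}<0$. We may therefore fix $t$ so large that $u(x^l)=-\varepsilon e^{-tr_l}$ for every $l$. Bounding $u(x)$ by its $k$th term then gives
\[
u(x)-u(x^k)\leq e^{-tr_k}\,p^k\cdot(x-x^k).
\]
For $k\geq1$ these inequalities show that $u$ rationalizes $D$. For $k=0$ we obtain the inequality in the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Concave functions are explicitly quasiconcave, so (ii) implies (i).

To see that (i) implies (iii), let $u$ be explicitly quasiconcave and rationalize $D_i$. If $y$ bests $x$, then $u(y)\geq u(x)$ by \eqref{eq:respect} and quasiconcavity. Moreover,
\begin{equation}\label{eq:best}
y\text{ strictly bests }x\implies u(y)>u(x).
\end{equation}
Indeed, write $y=\alpha z+(1-\alpha)w$, where $0<\alpha<1$, $z\succ_i^I x$ and $w$ bests $x$. Then $u(z)>u(x)$. The conclusion follows from quasiconcavity if $u(w)>u(x)$, and from explicit quasiconcavity if $u(w)=u(x)$. Hence an allocation $\bar y$ that empirically dominates $\bar x$ becomes a Pareto improvement on $\bar x$ once the surplus $\sum_i(\bar x_i-\bar y_i)\geq0$ is handed to any one agent.

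Finally, assume (iii). The allocation $\bar x$ does not empirically dominate itself either. To check this, apply Lemma~\ref{lem:utility} at a bundle that exceeds every $x_i^k$ in all coordinates, where \eqref{eq:support} is vacuous by~\eqref{eq:respect}. It gives a concave rationalization of $D_i$, so by \eqref{eq:best} no bundle strictly bests itself.

Lemma~\ref{lem:price} now provides a common supporting price $q$. Let $u_i$ be the utility that Lemma~\ref{lem:utility} provides for $D_i$, $\bar x_i$ and $q$. For every allocation $\bar y$ with $\sum_i\bar y_i=\sum_i\bar x_i$,
\[
\sum_i\bigl[u_i(\bar y_i)-u_i(\bar x_i)\bigr]\leq q\cdot\sum_i(\bar y_i-\bar x_i)=0.
\]
So $\bar x$ is Pareto efficient for $(u_i)$, and (ii) holds.\qed

\begin{thebibliography}{99}

\bibitem[Afriat(1967)]{Afriat}
Afriat, S.~N. (1967): ``The Construction of Utility Functions from Expenditure Data,'' \emph{International Economic Review}, 8, 67--77.

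\bibitem[Carroll(2010)]{Carroll}
Carroll, G. (2010): ``An Efficiency Theorem for Incompletely Known Preferences,'' \emph{Journal of Economic Theory}, 145, 2463--2470.

\bibitem[Chambers and Echenique(2025)]{CE}
Chambers, C.~P. and F.~Echenique (2025): ``Empirical Welfare Economics,'' \emph{Theoretical Economics}, 20, 911--939. arXiv:2108.03277.

\bibitem[Dziewulski et~al.(2024)]{DLQ}
Dziewulski, P., J.~Lanier, and J.~K.-H. Quah (2024): ``Revealed Preference and Revealed Preference Cycles: A Survey,'' arXiv:2405.08459.

\bibitem[Fostel et~al.(2004)]{FST}
Fostel, A., H.~E. Scarf, and M.~J. Todd (2004): ``Two New Proofs of Afriat's Theorem,'' \emph{Economic Theory}, 24, 211--219.

\bibitem[McLennan(2002)]{McLennan}
McLennan, A. (2002): ``Ordinal Efficiency and the Polyhedral Separating Hyperplane Theorem,'' \emph{Journal of Economic Theory}, 105, 435--449.

\bibitem[Polisson and Renou(2016)]{PR}
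Polisson, M. and L.~Renou (2016): ``Afriat's Theorem and Samuelson's `Eternal Darkness','' \emph{Journal of Mathematical Economics}, 65, 36--40.

\bibitem[Quah(2014)]{Quah}
Quah, J.~K.-H. (2014): ``A Test for Weakly Separable Preferences,'' Discussion Paper 708, Department of Economics, University of Oxford.

\bibitem[Varian(1982)]{Varian}
Varian, H.~R. (1982): ``The Nonparametric Approach to Demand Analysis,'' \emph{Econometrica}, 50, 945--973.

\end{thebibliography}

\end{document}
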